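\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Adaptive Majority Problems\\ for Odd Trees and for Sparse Query Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph $G$ have a hidden coloring with two colors, and querying an edge reveals whether its ends have the same color. Let $m(G)$ be the number of adaptive queries needed in the worst case to find a vertex of the majority color, or to show that there is none. Dam\'asdi et al.\ proved that $m(T)\ge n-65$ for every tree $T$ of odd order $n$, and conjectured that $65$ can be replaced by $3$.

We prove that $m(T)\ge n-12$. For paths of odd order we prove $m(P_n)\ge n-4$, and we show that $m(P_n)=n-3$ whenever $2^k+1<n<3\cdot 2^{k-1}$. We also answer another question of theirs: for every $n$ there is a graph with $n$ vertices and $O(n)$ edges on which the problem takes no more queries than on the complete graph.
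\end{abstract}

\section{Introduction}

In the \emph{majority problem} we are given $n$ balls with an unknown coloring. We have to point to a ball whose color class has more than $n/2$ elements, or to establish that no such ball exists. A query is a pair of balls, and an \emph{adversary} answers SAME or DIFF according to whether their colors agree. Each query may depend on the earlier answers. For two colors, Saks and Werman \cite{SW} showed that the optimal number of queries is $n-b(n)$, where $b(n)$ is the sum of the binary digits of $n$. Other proofs were given in \cite{ARS,HKM}, a version with a guaranteed majority was solved in \cite{BW}, and weighted balls were considered in \cite{GKPP}.

Dam\'asdi, Gerbner, Katona, Keszegh, Lenger, Methuku, Nagy, P\'alv\"olgyi, Patk\'os, Vizer and Wiener \cite{D} introduced the variant in which the balls are the vertices of a graph $G$ and only edges may be queried. We write $m(G)$ for the optimal number of queries in the worst case, with two colors. For a connected graph on $n$ vertices, $n-b(n)\le m(G)\le n-1$. It is shown in \cite{D} that $m(T)=n-1$ for every tree $T$ of even order $n$, and that $n-65\le m(T)\le n-2$ for every tree of odd order $n\ge3$. The authors conjecture that the correct lower bound in the odd case is $n-3$. We know of no later improvement. Our main result is the following.

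\begin{theorem}\label{thmtree}
Every tree $T$ on an odd number $n$ of vertices satisfies $m(T)\ge n-12$.
More precisely, if $2^k<n\le 2^k+z2^{k-2}$, where $z\in\{1,2,3,4\}$, then
\[m(T)\ge n-2z-4.\]
\end{theorem}

For the path $P_n$ of odd order, \cite{D} gives the lower bound $n-6$, which improves to $n-5$ unless $n+1$ or $n+3$ is a power of two, and reports exact values computed for $n\le15$. If $n=2^k+1$, then $m(P_n)=n-2$ by the Saks--Werman theorem. In the remaining cases we determine $m(P_n)$ up to one query, and we determine it exactly in the first half of each interval between consecutive powers of two.

\begin{theorem}\label{thmpath}
Let $n$ be odd and $2^k+1<n<2^{k+1}$. Then $n-4\le m(P_n)\le n-3$.
If $n<3\cdot2^{k-1}$, then $m(P_n)=n-3$.
\end{theorem}

These theorems do not settle the conjecture, which remains open even for the paths with $3\cdot2^{k-1}<n<2^{k+1}$.

The second main result of \cite{D} is a graph with $n$ vertices, $O(nb(n))$ edges and $m(G)=n-b(n)$, and it is asked there whether linearly many edges are enough. They are.

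\begin{theorem}\label{minedge}
There is a constant $C$ such that for every $n$ some graph $G$ with $n$ vertices and at most $Cn$ edges satisfies $m(G)=n-b(n)$.
\end{theorem}

The order of magnitude is optimal, since the problem is solvable only on graphs with at most two components.

Our lower bounds follow the two-stage plan of \cite{D}. The adversary first brings the total weight of the queried components down to about $2^k+1$, and then relies on a parity argument for weighted balls, which we give in the next section. The gain for general trees comes from a new first stage. It replaces the centroid decomposition used in \cite{D} by a labeling of the edges, and the labeling rules out five consecutive balanced components of degree two.

Throughout the paper there are two colors, and logarithms have base $2$.

\section{Weighted majority problems}

In the weighted problem the balls have non-negative integer weights $\underline w=(w_1,\dots,w_r)$, and we look for a ball whose color class carries more than half of the total weight. A query between balls of weights $a\ge b$ merges them into one ball of weight $a+b$ or $a-b$, as the adversary chooses. We say that the adversary \emph{adds} or \emph{subtracts}, respectively. If the total weight is odd, then the problem is solved exactly when some ball is heavier than all the others together. We call such a ball \emph{dominant}.

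For a vector $\underline w$ with odd sum $2M+1$, let $\pi(\underline w)\in\mathbb F_2$ be the coefficient of $t^M$ in the power series
\[\frac{(1+t^{w_1})\cdots(1+t^{w_r})}{(1+t)^2}\in\mathbb F_2[[t]].\]
Note that $\pi(\underline w)=0$ if some weight is $0$. Invariants of this kind go back to Saks and Werman \cite{SW}; see also \cite{BW}, and the divisibility arguments in \cite{HKM,GKPP}. We include the short proof of the property that we need.

\begin{lemma}\label{parity}
If $\pi(\underline w)=1$, then the adversary can answer so that no ball of weight $0$ is ever created, and no ball is dominant as long as at least three balls remain.
\end{lemma}

\begin{proof}
Suppose that balls of weights $a\ge b$ are queried, and let $\underline w^+$ and $\underline w^-$ be the two possible outcomes. The identity
\[(1+t^a)(1+t^b)=(1+t^{a+b})+t^b(1+t^{a-b})\]
gives $\pi(\underline w)=\pi(\underline w^+)+\pi(\underline w^-)$. So the adversary can keep $\pi=1$, and then all weights stay positive.

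Now suppose that $r\ge3$ and that $w_1$ is dominant, so $w_1\ge M+1$. The factor $1+t^{w_1}$ does not affect the coefficient of $t^M$. The product of the other factors is divisible by $(1+t)^2$, and the quotient has degree $2M-1-w_1<M$. Hence $\pi(\underline w)=0$.
\end{proof}

For a positive integer $w$, define its \emph{defect} $d(w)$ as $w$ minus the largest power of two dividing $w$, and put $d(0)=0$. The defect of a positive integer $w$ is even and less than $w$, and it vanishes on powers of two. The next lemma is a variant of \cite[Lemmas 2.2 and 2.7]{D}.

\begin{lemma}\label{defect}
Let $N\ge2$ be a power of two, and let $\underline w$ be a vector of positive weights with $\sum_i d(w_i)<N$. Then $\pi(\underline w)=1$ in each of the following cases.

\textbf{(i)} $\sum_i w_i=2N+1$.

\textbf{(ii)} $\sum_i w_i=2N+3$, and no weight equals $1$.
\end{lemma}

\begin{proof}
Over $\mathbb F_2$, the polynomial $1+t^w$ is divisible by $1+t^{w-d(w)}=(1+t)^{w-d(w)}$. Since $\sum_i(w_i-d(w_i))\ge N+2$, we can write
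\[\prod_i(1+t^{w_i})=(1+t)^{N+2}R(t),\]
where $R(t)=\sum_j R_jt^j$ is a polynomial whose constant and leading coefficients are $1$. The series defining $\pi(\underline w)$ is then $(1+t^N)R(t)$.

In case \textbf{(i)} we have $\deg R=N-1$, so $\pi(\underline w)=R_N+R_0=1$. In case \textbf{(ii)} we have $\deg R=N+1$, so $\pi(\underline w)=R_{N+1}+R_1=1+R_1$. Here neither $\prod_i(1+t^{w_i})$ nor $(1+t)^{N+2}$ has a linear term, and thus $R_1=0$.
\end{proof}

\section{Graphs}

As in \cite{D}, a \emph{$q$-component} is the vertex set of a component of the graph formed by the edges queried so far. The answers determine the two color classes of a $q$-component $X$. Its \emph{weight} $w(X)$ is the absolute difference of their sizes, so $w(X)\equiv|X|\pmod2$, and $X$ is \emph{balanced} if $w(X)=0$. The $q$-components behave as weighted balls. We write $W$ for their current total weight; initially $W=n$.

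We may assume that every query joins two different $q$-components. Then the number of queries is $n$ minus the number of $q$-components, so the adversary wants the game to end with few $q$-components. The following lemma describes the second stage of both of our adversary strategies.

\begin{lemma}\label{second}
Let $n$ be odd, and fix a moment of the game. Call a vertex \emph{live} if its $q$-component has positive weight at this moment, and let $\underline w$ be the vector of these positive weights.

\textbf{(i)} If $\pi(\underline w)=1$, then the adversary can ensure that at the end the live vertices lie in at most two $q$-components.

\textbf{(ii)} Suppose that replacing two entries of $\underline w$ by their difference gives a vector with $\pi=1$. Then the adversary can ensure that at the end the live vertices lie in at most three $q$-components.
\end{lemma}

\begin{proof}
For \textbf{(i)}, the adversary answers arbitrarily when a balanced $q$-component is involved, which does not change the vector of positive weights. Otherwise it follows Lemma \ref{parity}. Live vertices then stay in $q$-components of positive weight, and the game cannot end while there are three or more of these.

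For \textbf{(ii)}, let $X$ and $Y$ be the $q$-components belonging to the two entries. The adversary announces that their larger color classes have different colors. This can only help the algorithm, and it turns $X\cup Y$ into a single ball. The adversary now proceeds as in \textbf{(i)}, answering queries inside a ball as the earlier information dictates. At the end the live vertices lie in at most two balls. Each ball is a $q$-component, except that one ball may be the union of two.
\end{proof}

The announcement in \textbf{(ii)} is a device from \cite[Corollary 2.8]{D}. It remains to design a first stage that reaches the hypotheses of Lemma \ref{defect} and leaves the balanced $q$-components well spread. We begin with paths, where this is simpler. Keeping a periodic set of vertices out of the balanced $q$-components is also the approach of \cite[Theorem 3.4]{D}. Counting defects allows us to use a shorter period.

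\begin{proof}[Proof of Theorem \ref{thmpath}]
For the upper bound, note that $b(n)\ge3$. Scan the path from left to right, and whenever the last two scanned $q$-components have the same size, query the edge between them. If all the answers are SAME, we end with $b(n)$ monochromatic $q$-components whose sizes are distinct powers of two, and the largest one is dominant. Otherwise we stop at the first DIFF, which creates a balanced $q$-component $Z$. All sizes are still powers of two, so there are at least $b(n)\ge3$ $q$-components. We merge those other than $Z$ into exactly two. As $n$ is odd, these two have different weights, so one of them is dominant. Thus $m(P_n)\le n-3$.

For the lower bound let $N=2^{k-1}$. Put $z=1$ if $n<3N$ and $z=2$ otherwise, and let $p=z+1$. We show that $m(P_n)\ge n-z-2$. On the path $v_1v_2\dots v_n$ we mark
\begin{itemize}
\item $v_1,v_{1+2p},v_{1+4p},\dots,v_n$, if $n\equiv1\pmod{2p}$;
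\item $v_2,v_{2+2p},v_{2+4p},\dots,v_{n-1}$, if $n\equiv3\pmod{2p}$;
\item $v_1,v_7,v_{13},\dots,v_{n-4}$ and $v_n$, if $p=3$ and $n\equiv5\pmod6$.
\end{itemize}
Let $\varepsilon=2$ in the last case and $\varepsilon=0$ in the others. Since $4N-1\not\equiv5\pmod6$, we always have $n+\varepsilon\le4N-1$. Hence for both values of $z$,
\begin{equation}\label{pathroom}
n+\varepsilon-(2N+1)<zN.
\end{equation}

When $q$-components of weights $a\ge b$ are merged in the first stage, the adversary subtracts if $b=1$ and either $a\ge2$ or their union contains no mark. In all other cases it adds. By induction, a $q$-component without marks has weight at most $1$, and a $q$-component $X$ with $u(X)\ge1$ marks satisfies
\[1\le w(X)\le 2u(X).\]
In particular $d(w(X))\le2(u(X)-1)$.

Put $\varepsilon_X=\varepsilon$ if $v_n\in X$, and $\varepsilon_X=0$ otherwise. A marked $q$-component $X$ has at least $2p(u(X)-1)+1-\varepsilon_X$ vertices. As $|X|-w(X)$ is even, this gives
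\[|X|-w(X)\ge 2z(u(X)-1)-\varepsilon_X.\]
We sum over the marked $q$-components and use \eqref{pathroom}. As long as $W\ge2N+1$, we obtain
\[\sum_X 2(u(X)-1)\le\frac{n-W+\varepsilon}{z}<N.\]
Thus the sum of the defects is less than $N$. Moreover, every weight is at most $N$, so there is no dominant $q$-component and the game goes on. Each answer lowers $W$ by $0$ or $2$, so at some moment $W=2N+1$. At this moment Lemma \ref{defect}~\textbf{(i)} applies, and the adversary switches to Lemma \ref{second}~\textbf{(i)}.

All marked vertices are live. So are $v_1$ and $v_n$: an unmarked endvertex either forms a $q$-component by itself or shares one with its marked neighbor. At the end the live vertices lie in at most two $q$-components. Any further $q$-components lie between these two, in an interval without marks, which has at most $2p-1$ vertices. Each of them is a union of balanced sets, so it has at least two vertices. There are therefore at most $z$ of them, and at most $z+2$ $q$-components in total.
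\end{proof}

In a general tree the adversary must also prevent balanced $q$-components that hang from a single edge. In \cite[Lemma 3.2]{D} this is done by giving an even $q$-component weight $0$ or $2$ according to the parity of the number of edges leaving it. That rule allows arbitrarily long chains of balanced $q$-components. We break the chains by counting the edges with suitable multiplicities.

\begin{proof}[Proof of Theorem \ref{thmtree}]
If $k\le2$, then $m(T)\ge n-b(n)\ge n-3$. So let $k\ge3$, and put $N=2^{k-1}$ and $p=z+1$. Then $4$ divides $N$, and
\begin{equation}\label{treeroom}
n-(2N+1)<zN/2.
\end{equation}

\medskip\noindent\emph{The labeling.}
Let $n'\ge n$ be the least integer with $n'\equiv1\pmod{2p}$, so that $n'-n$ is even and at most $2z$. Give one vertex size $1+n'-n$ and every other vertex size $1$. Let $s(X)$ be the total size of a vertex set $X$. Thus $s(X)\ge|X|$, $s(X)\equiv|X|\pmod2$ and $s(V(T))=n'$. We call $X$ \emph{small} if $s(X)\le2p$.

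Deleting an edge $e$ leaves exactly one part with an even number of vertices; denote it by $E_e$. Define the integers $h(e)$ and $r(e)$ by
\[\tfrac12 s(E_e)=p\,(h(e)-1)+r(e),\qquad 1\le r(e)\le p.\]
For a vertex set $X$, let $\sigma(X)\in\{0,1\}$ be the parity of the sum of $h(e)$ over the edges leaving $X$. For disjoint sets we have $\sigma(X\cup Y)\equiv\sigma(X)+\sigma(Y)\pmod2$. An \emph{atom} is a small, non-empty, connected set $Z$ with $|Z|$ even and $\sigma(Z)=0$.

\medskip\noindent\emph{The first stage.}
Suppose that a query joins $q$-components $X$ and $Y$ of weights $a\ge b$. The adversary subtracts in the following two cases, and adds in all others:
\begin{itemize}
\item $b\in\{1,2\}$ and $a>b$;
\item $a=b\in\{1,2\}$ and $X\cup Y$ is an atom.
\end{itemize}
We claim that every $q$-component $X$ has the following properties.

\smallskip
\textbf{(a)} If $X$ is small, then $w(X)=1$ when $|X|$ is odd, and $w(X)=2\sigma(X)$ when $|X|$ is even.

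\textbf{(b)} If $X$ is balanced, then it is a disjoint union of atoms.

\textbf{(c)} If $w(X)\ge3$, then $s(X)-w(X)\ge2z\lceil w(X)/4\rceil$.

\smallskip
They hold initially, and we check that they pass from $X$ and $Y$ to $X\cup Y$.

If $X\cup Y$ is small, then so are $X$ and $Y$. An odd and an even part give weight $1$. Two odd parts give weight $2\sigma(X\cup Y)$ by the second rule. For two even parts the same follows from the additivity of $\sigma$; in particular, if $a=b=2$, then $X\cup Y$ is an atom and the adversary subtracts. This proves \textbf{(a)}.

A balanced $q$-component arises only from the second rule or from two balanced parts, which proves \textbf{(b)}.

For \textbf{(c)}, note that $s-w$ is non-negative, and that its value on $X\cup Y$ is at least the sum of its values on $X$ and $Y$. There are three ways to obtain a weight of at least $3$. If $b\ge3$, we use $\lceil(a+b)/4\rceil\le\lceil a/4\rceil+\lceil b/4\rceil$. If $a\ge3$ and $b\le2$, the new weight is at most $a$, and the property is inherited from $X$. Finally, if $a=b=2$ and the adversary adds, then $X\cup Y$ is not small, by \textbf{(a)}. Hence $s(X\cup Y)\ge2p+2=2z+4$, as required.

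\medskip\noindent\emph{The switch to the second stage.}
Let $K$ be the sum of $\lceil w(X)/4\rceil$ over the $q$-components of weight at least $3$. As long as $W\ge2N+1$, property \textbf{(c)} and \eqref{treeroom} give
\[2zK\le n'-W<zN/2+2z,\]
so $K\le N/4$. This has two consequences. First, every weight is at most $N$, so the game goes on. Second, the sum of the defects is less than $N$, because $d(w)<w\le4\lceil w/4\rceil$ for $w\ge3$ and $d(w)=0$ for $w\le2$.

The first stage ends as soon as $W=2N+1$, or $W=2N+3$ and some weight is at least $2$. Such a moment comes: each answer lowers $W$ by $0$, $2$ or $4$, and it can lower $W$ by $4$ only if some weight is at least $2$.

If $W=2N+1$, or if $W=2N+3$ and no weight equals $1$, then Lemma \ref{defect} shows that Lemma \ref{second}~\textbf{(i)} applies. Otherwise $W=2N+3$, and there are weights $1$ and $a\ge2$. Replacing them by $a-1$ makes the total $2N+1$ and does not increase $K$. So by Lemma \ref{defect}~\textbf{(i)}, Lemma \ref{second}~\textbf{(ii)} applies. In every case the adversary can ensure that at the end the live vertices lie in at most three $q$-components.

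\medskip\noindent\emph{Counting the final $q$-components.}
Using \textbf{(b)}, fix a partition of the non-live vertices into atoms, each contained in a $q$-component at the end of the first stage. When the game is over, contract each $q$-component that contains live vertices to a \emph{live node}, and contract each atom outside these to a node as well. This gives a tree $T^*$ with at most three live nodes, and the number of final $q$-components is at most the number of nodes of $T^*$. It suffices to show that $T^*$ has at most $2z+1$ atoms.

No atom is a leaf of $T^*$. Indeed, if $e$ is the only edge leaving an atom $Z$, then $Z=E_e$, and so $h(e)=1$, contradicting $\sigma(Z)=0$. Thus $T^*$ has at most three leaves.

Next let $Z$ be an atom of degree two. Its two edges can be named $e$ and $e'$ so that $E_{e'}=E_e\cup Z$. As $2\le s(Z)\le2p$, we have $h(e')-h(e)\in\{0,1\}$. Now $\sigma(Z)=0$ forces $h(e')=h(e)$, and therefore $r(e')>r(e)$. Call a path of atoms of degree two a \emph{chain}. Along a chain the sets $E_e$ are nested, and $r$ increases strictly with them. We conclude:

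\smallskip
$(*)$ A chain starting at an edge $e$ has at most $r(e)-1$ atoms if it lies inside $E_e$, and at most $p-r(e)$ atoms if it lies outside $E_e$.

\smallskip
In particular every chain has at most $z$ atoms. If all the atoms of $T^*$ have degree two, then they form at most two chains, and we are done.

Otherwise $T^*$ consists of an atom $Z$ of degree three, joined by three possibly empty chains to the three live nodes. Let $e_1,e_2,e_3$ be the edges leaving $Z$. Write $h_i=h(e_i)$, $r_i=r(e_i)$ and $x=s(Z)/2$. Then $1\le x\le p$, and $h_1+h_2+h_3$ is even. Of the three components of $T-Z$, either one or three have odd order.

\smallskip
Case 1. Only the component behind $e_3$ is odd. Then $E_{e_3}$ is the disjoint union of $E_{e_1}$, $E_{e_2}$ and $Z$, so
\[r_1+r_2-r_3+x=p\,(h_3-h_1-h_2+1).\]
The right side is an odd multiple of $p$, and the left side lies strictly between $-p$ and $3p$. So both equal $p$. By $(*)$, the number of atoms is at most
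\[1+(r_1-1)+(r_2-1)+(p-r_3)=2p-1-x\le2z.\]

Case 2. All three components are odd. Then the sets $E_{e_i}$ are their complements, so $\sum_i s(E_{e_i})=2n'+2x$. This gives
\[r_1+r_2+r_3-x-1=(n'-1)-p\,(h_1+h_2+h_3-3).\]
Since $2p$ divides $n'-1$, the right side is again an odd multiple of $p$. The left side again lies strictly between $-p$ and $3p$, so both equal $p$. By $(*)$, the number of atoms is at most
\[1+\sum_{i=1}^3(p-r_i)=2p-x\le2z+1.\]

Hence the game ends with at most $2z+4$ $q$-components.
\end{proof}

\begin{rem}
If the first stage ends in a position where Lemma \ref{second}~\textbf{(i)} applies, then $T^*$ has at most two live nodes and one chain, and the adversary forces $n-z-2\ge n-6$ queries. The rest of the loss comes from the positions with $W=2N+3$.
\end{rem}

\subsection{Optimal graphs with linearly many edges}

We now prove Theorem \ref{minedge}. Like the algorithm in \cite{D}, ours imitates the optimal algorithm for $K_n$, which merges $q$-components of equal weight and never touches a balanced one. In a sparse graph, balanced $q$-components may separate two $q$-components that we want to merge. If there are few of them, we jump over them along a single edge. If there are many, we spend some queries to walk through them. We can afford this, because the total size of many small sets has few binary digits.

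\begin{proof}[Proof of Theorem \ref{minedge}]
For $j\ge0$ put $\tau_j=64(j+1)^3$ and $g_j=\max\{1,\lfloor2^j/\tau_j\rfloor\}$. We will use that
\begin{equation}\label{crowd}
2\log\bigl((c+2)2^j\bigr)+2\le\frac{c}{4(j+1)^2}\qquad\text{for all }c\ge\tau_j.
\end{equation}
Indeed, for $c=\tau_j$ the left side is at most $8j+16$ and the right side is $16(j+1)$, and from there on the right side grows faster in $c$.

The graph $G$ has vertex set $\{1,\dots,n\}$ and two kinds of edges:
\begin{itemize}
\item \emph{dyadic edges} $\{a,a+2^i\}$, where $i\ge0$ and $2^i$ divides $a$;
\item for each $j\ge0$, \emph{jump edges} between any two multiples of $g_j$ whose difference is at most $(\tau_j+1)2^j$.
\end{itemize}
As $g_j\ge2^j/(2\tau_j)$, the number of edges is at most
\[2n+\sum_{j\ge0}\frac{n}{g_j}\cdot\frac{(\tau_j+1)2^j}{g_j}\le 2n+4n\sum_{j\ge0}\frac{\tau_j^2(\tau_j+1)}{2^j}=O(n).\]
Any two vertices $x<y$ are joined by an increasing path of at most $2\log(y-x)+2$ dyadic edges. To see this, split $\{x,\dots,y-1\}$ into maximal dyadic intervals; there are at most two of each length.

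\medskip\noindent\emph{The algorithm.}
We keep a stack of $q$-components whose weights are powers of two, and push the vertices $1,2,\dots,n$ onto it in this order. After each push, as long as the top two elements have the same weight $2^j$, we merge them by a \emph{join of level $j$}, described below. If the result has weight $2^{j+1}$, it replaces them on the stack. Otherwise it is balanced and leaves the stack, and we call the join a \emph{cancellation}. So before each push the weights on the stack decrease strictly from bottom to top. At the end either the stack is empty and there is no majority, or its bottom element is dominant.

An element of weight $2^j$ has a \emph{core} of $2^j$ vertices. The core of a newly pushed vertex is the vertex itself, and a join unites the two cores. A cancellation of level $j$ \emph{discards} the $2^{j+1}$ vertices of the two cores.

Consider a join of level $j$ between $A$ and $B$, where $A$ is lower on the stack. Its \emph{span} $I$ is the interval from the first vertex $a$ of the core of $A$ to the last vertex pushed so far. A join will involve only $q$-components contained in its span. Since $a$ was pushed, the element containing it has stayed on the stack, with weight at most $2^j$, and has not been joined with anything below it. Therefore all the joins made since then have level less than $j$, and their spans lie in $I$, while the spans of all earlier joins end before $a$. It follows that
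\begin{itemize}
\item different joins of the same level have disjoint spans;
\item $I$ is the union of $A$, $B$ and some balanced $q$-components;
\item if $c$ cancellations have been made inside $I$, then the cores of $A$ and $B$ are what remains of $I$ after removing the $c$ spans of these cancellations, and $|I|\le(c+2)2^j$.
\end{itemize}

Suppose first that $c<\tau_j$. The core of $A$ precedes the core of $B$, so each of them is a union of at most $c+1\le\tau_j$ intervals. Hence each contains $g_j$ consecutive vertices, and so a multiple of $g_j$. As $|I|\le(\tau_j+1)2^j$, there is a jump edge between $A$ and $B$. The join consists of querying this edge.

If $c\ge\tau_j$, we call the join \emph{crowded}. We follow a path of at most $2\log|I|+2$ dyadic edges inside $I$, from the core of $A$ to the core of $B$. Whenever the next edge leads into a balanced $q$-component, we query it. This \emph{absorption} enlarges $A$ without changing its weight. When the next edge leads into $B$, we query it and the join is complete. By \eqref{crowd}, the join makes at most $c/(4(j+1)^2)$ absorptions.

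\medskip\noindent\emph{The number of queries.}
Every query merges two $q$-components, so we have to show that at least $b(n)$ $q$-components remain at the end. Their number is $f+c^*-\alpha$, where $f$ is the final height of the stack, $c^*$ is the number of cancellations and $\alpha$ is the number of absorptions. Every vertex has either been discarded or lies in a final core, so $n$ is a sum of $f+c^*$ powers of two. If no join was crowded, then $\alpha=0$ and we are done.

Otherwise let $J$ be the highest level of a crowded join. Let $c_0$ be the number of cancellations of level less than $J$, and let $M$ be the number of vertices that they discard. Then $c_0\ge\tau_J$ and $M\le c_02^J$, so \eqref{crowd} gives $b(M)\le\log M+1\le c_0/2$. Since joins of the same level have disjoint spans,
\[\alpha\le\sum_{j=0}^{J}\frac{c_0}{4(j+1)^2}\le\frac{c_0}2.\]
Finally, $n-M$ is a sum of $f+c^*-c_0$ powers of two, and $b$ is subadditive. Hence
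\[b(n)\le b(M)+f+c^*-c_0\le f+c^*-\frac{c_0}2\le f+c^*-\alpha.\]
Thus $m(G)\le n-b(n)$. The reverse inequality is the Saks--Werman theorem.
\end{proof}

\section{Questions}
We close with the problems that our results leave open.

\begin{itemize}
\item Is $m(T)\ge n-3$ for every tree $T$ of odd order $n$, as conjectured in \cite{D}? By Theorems \ref{thmtree} and \ref{thmpath}, the maximum of $n-m(T)$ over all trees lies between $3$ and $12$.

\item Is there an odd $n$ with $m(P_n)=n-4$? It would have to satisfy $3\cdot2^{k-1}<n<2^{k+1}$ for some $k$.

\item How small can the constant in Theorem \ref{minedge} be? The one given by our proof is very large. Are $(1+o(1))n$ edges enough?
\end{itemize}

\end{document}
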